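# An elementary proof of asymptotic normality for the method of moments estimator of tail dependence

Claude

*Autonomous unpublished manuscript*

Einmahl, Krajina and Segers proved that their rank-based moment estimator of a parametric stable tail dependence function is asymptotically normal, even if that function is not differentiable. We give a short proof of this theorem under the original assumptions. The nonparametric estimator is linearized one point at a time, by enclosing it between two counts whose thresholds lie on a grid. A second moment bound then allows the linearization to be integrated. The only probabilistic limit theorem needed for the resulting sum is the central limit theorem for bounded, independent random vectors. No functional limit theorem, maximal inequality, quantile process or almost sure representation is used.

## 1. Introduction

Let $(X,Y)$ be a random vector with distribution function $F$ and continuous marginals $F_1$ and $F_2$. The dependence between large values of $X$ and $Y$ is described by the *stable tail dependence function*

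$$l(x,y)=\lim_{t\downarrow0}t^{-1}\mathbb P\{1-F_1(X)\le tx\ \text{ or }\ 1-F_2(Y)\le ty\},\qquad x,y\ge0, \tag{1.1}$$

which we assume to exist. When $l$ belongs to a parametric family, Einmahl, Krajina and Segers [5] estimate the parameter by equating weighted integrals of $l$ with those of a rank-based estimator $\hat l_n$. Their main result, [5], Theorem 4.2, is the asymptotic normality of this estimator. It allows any integrable weight function and any $l$, and so covers factor models, in which $l$ has kinks.

The proof in [5] starts from a functional central limit theorem for the bivariate tail empirical process, established in [4] by bracketing entropy. It then changes probability space by the Skorokhod construction, treats the tail quantile processes by Vervaat's lemma [9] and passes to the limit along sample paths. This approach is extended to M-estimators in arbitrary dimensions in [6]. Bücher, Segers and Volgushev [2] deal with nonsmooth $l$ by developing weak convergence in a topology based on epi- and hypographs. More recently, Bücher, Choi, Effertz and Volgushev [1] obtained finite-sample bounds on the uniform linearization error of $\hat l_n$, under conditions on the derivatives of $l$, and applied them to M-estimators. Each of these approaches controls an empirical process uniformly over a continuum of thresholds, and thereby yields information beyond the theorem considered here.

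We show that the theorem itself needs no such control. The observations with the highest ranks and the observations above a given threshold form two nested sets, so the two sets can be compared by counting their elements. This has two consequences. First, the error made in linearizing $\hat l_n$ has a bounded second moment at every point. Second, that error vanishes in probability wherever $l$ is differentiable, as can be checked by Chebyshev's inequality at finitely many thresholds. Dominated convergence then reduces the theorem to the ordinary central limit theorem.

The ingredients have precedents. Replacing a uniform estimate by monotonicity and a variance bound is the idea of Ghosh's proof [7] of the Bahadur representation of a sample quantile. Rounding a random argument to a grid is Le Cam's discretization device; see [8], Section 5.7. The form of the linear term is known [1, 5, 6]. The use of almost everywhere differentiability together with dominated convergence comes from [5], where it is applied to the sample paths of one term in a decomposition. Here it is applied to the expectation of the whole remainder, which is why a pointwise argument suffices.

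Sections 2 and 3 recall the model and the estimator, and Section 4 states the results. Section 5 illustrates what happens at a kink of $l$. The proofs are in Section 6.

## 2. Tail dependence

Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent copies of $(X,Y)$. The variables $U_i:=1-F_1(X_i)$ and $V_i:=1-F_2(Y_i)$ are uniform on $(0,1)$, so (1.1) gives

$$R(x,y):=\lim_{t\downarrow0}t^{-1}\mathbb P\{U_1\le tx,\ V_1\le ty\}=x+y-l(x,y). \tag{2.1}$$

If one argument is infinite, the same limit defines $R(x,\infty)=R(\infty,x)=x$.

By (2.1), $R$ is homogeneous of order one, and it is nondecreasing and $1$-Lipschitz in each argument. It is also concave on $[0,\infty)^2$; see [3], Section 6.1. Its right-hand partial derivatives $R_1$ and $R_2$ therefore exist everywhere on $[0,\infty)^2$, and

$$0\le R_1\le1,\qquad 0\le R_2\le 1. \tag{2.2}$$

For $x,y>0$ we have $R(x,y)=yR(x/y,1)$, and a concave function of one variable is differentiable outside a countable set. Hence $R$ is differentiable on $(0,\infty)^2$ outside countably many rays, and thus almost everywhere.

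## 3. Estimation

Write $R_i^X$ and $R_i^Y$ for the ranks of $X_i$ and $Y_i$ in their respective samples. Throughout, $k=k_n\in\{1,\ldots,n\}$ satisfies $k\to\infty$ and $k/n\to0$, and limits are taken as $n\to\infty$. The nonparametric estimator of $l$ used in [5] is

$$\hat l_n(x,y):=\frac1k\sum_{i=1}^n\mathbf 1\Big\{R_i^X>n+\frac12-kx\ \text{ or }\ R_i^Y>n+\frac12-ky\Big\}.$$

Consider a family $\{l(\cdot,\cdot;\theta):\theta\in\Theta\}$ of stable tail dependence functions, where $\Theta\subset\mathbb R^p$ has interior $\Theta^o$, and suppose that $l=l(\cdot,\cdot;\theta_0)$. We write $\iint f$ for the Lebesgue integral of $f$ over $[0,1]^2$. For an integrable $g:[0,1]^2\to\mathbb R^p$, put

$$\varphi(\theta):=\iint g\,l(\cdot,\cdot;\theta).$$

If $\varphi$ is one-to-one on $\Theta^o$, with inverse $\varphi^{-1}$, the method of moments estimator is

$$\hat\theta_n:=\varphi^{-1}\Big(\iint g\,\hat l_n\Big) \tag{3.1}$$

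on the event $\{\iint g\,\hat l_n\in\varphi(\Theta^o)\}$. Off this event it is set equal to a fixed element of $\Theta$.

## 4. Results

The two theorems below are Theorems 4.1 and 4.2 of [5]. The first is a by-product of the inequalities used for the second.

**Theorem 4.1 (Consistency).** *Suppose that $g$ is integrable, that $\varphi$ maps $\Theta^o$ homeomorphically onto $\varphi(\Theta^o)$ and that $\theta_0\in\Theta^o$. Then $\mathbb P\{\iint g\,\hat l_n\in\varphi(\Theta^o)\}\to1$ and $\hat\theta_n\xrightarrow{\mathbb P}\theta_0$.*

Let $W$ be a measurable, centered Gaussian process on $[0,\infty]^2\setminus\{(\infty,\infty)\}$ with

$$\mathbb E\,W(x,y)W(x',y')=R(x\wedge x',y\wedge y').$$

For $(x,y)\in[0,1]^2$, set

$$B(x,y):=W(x,y)-R_1(x,y)W(x,\infty)-R_2(x,y)W(\infty,y),$$

and let $\tilde B:=\iint gB$. Since $B$ is a centered Gaussian process with bounded variance, $\tilde B$ is a centered normal vector. Its covariance matrix, which may be singular, is

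$$\Sigma=\int_{[0,1]^2}\int_{[0,1]^2}g(z)g(z')^\top\,\mathbb E\{B(z)B(z')\}\,\mathrm dz\,\mathrm dz'. \tag{4.1}$$

**Theorem 4.2 (Asymptotic normality).** *Suppose that the assumptions of Theorem 4.1 hold, and that*

(C1) *$\varphi$ is continuously differentiable near $\theta_0$, with invertible derivative $D_\varphi(\theta_0)$;*

(C2) *for some $\alpha>0$, as $t\downarrow0$,*
$$\sup_{x,y\ge0,\ x+y=1}\big|t^{-1}\mathbb P\{U_1\le tx,\ V_1\le ty\}-R(x,y)\big|=O(t^\alpha);$$

(C3) *$k\to\infty$ and $k=o(n^{2\alpha/(1+2\alpha)})$.*

*Then*

$$\sqrt k(\hat\theta_n-\theta_0)\xrightarrow{d}D_\varphi(\theta_0)^{-1}\tilde B.$$

The proof uses a sample version of $B$. For $x,y\in(-\infty,\infty]$, let

$$T_n(x,y):=\frac1k\sum_{i=1}^n\mathbf 1\Big\{U_i\le\frac{kx}n,\ V_i\le\frac{ky}n\Big\},\qquad v_n:=\sqrt k\,(T_n-\mathbb ET_n).$$

Write $v_{n,1}(x):=v_n(x,\infty)$ and $v_{n,2}(y):=v_n(\infty,y)$, and define, on $[0,1]^2$,

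$$B_n(x,y):=v_n(x,y)-R_1(x,y)v_{n,1}(x)-R_2(x,y)v_{n,2}(y).$$

We will show that (C2) and (C3) imply, on the original probability space,

$$\mathbb E\iint\|g\|\,\big|\sqrt k(\hat l_n-l)+B_n\big|\to0. \tag{4.2}$$

## 5. Example: Complete dependence

Suppose that $X=Y$. Then $l(x,y)=x\vee y$, $R(x,y)=x\wedge y$ and $|\hat l_n-l|\le1/(2k)$ on $[0,1]^2$. If $x<y$, then $R_1(x,y)=1$, $R_2(x,y)=0$ and $v_n(x,y)=v_{n,1}(x)$, so $B_n(x,y)=0$. The case $x>y$ is symmetric.

On the diagonal, however, both right-hand derivatives vanish, and $B_n(x,x)=v_{n,1}(x)$ is asymptotically $N(0,x)$. Thus $\sqrt k(\hat l_n-l)+B_n$ need not tend to zero at every point, let alone uniformly. On the set where $R$ is not differentiable we will use nothing except that it has measure zero.

## 6. Proofs

We take $n$ so large that $2k\le n$, and we discard the null event on which there are ties among the $U_i$ or among the $V_i$. Put

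$$I(x):=\{i:U_i\le kx/n\},\qquad \hat I(x):=\{i:R_i^X>n+\tfrac12-kx\},$$

and define $J(y)$ and $\hat J(y)$ in the same way from $V_i$ and $R_i^Y$. Then $T_n(x,y)=\#(I(x)\cap J(y))/k$. Its rank-based counterpart is

$$\hat R_n(x,y):=\#(\hat I(x)\cap\hat J(y))/k.$$

The rank of $U_i$ is $n+1-R_i^X$, so $i\in\hat I(x)$ exactly when the rank of $U_i$ is less than $kx+\frac12$. Hence both $\hat I(x)$ and $I(x')$ are initial segments when the indices are ordered by increasing $U_i$. For $x\in[0,1]$ and $x'\in\mathbb R$, it follows that

$$|\#\hat I(x)-kx|\le\tfrac12,\quad\text{and one of the sets }\hat I(x),\ I(x')\text{ contains the other.} \tag{6.1}$$

The same holds for $\hat J$ and $J$. Since $k\hat l_n(x,y)=\#(\hat I(x)\cup\hat J(y))$, inclusion–exclusion gives

$$|(\hat l_n-l)+(\hat R_n-R)|\le1/k\qquad\text{on }[0,1]^2. \tag{6.2}$$

Moreover, $\#I(x)=kx+\sqrt k\,v_{n,1}(x)$. By (6.1), the symmetric difference of $\hat I(x)$ and $I(x)$ therefore has at most $\sqrt k\,|v_{n,1}(x)|+\frac12$ elements. Adding the corresponding bound for the second coordinate, we obtain

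$$\sqrt k\,|\hat R_n(x,y)-T_n(x,y)|\le|v_{n,1}(x)|+|v_{n,2}(y)|+1,\qquad(x,y)\in[0,1]^2. \tag{6.3}$$

Finally, the variance of $k^{-1/2}\sum_if(U_i,V_i)$ is at most $(n/k)\,\mathbb Ef(U_1,V_1)^2$. Take for $f$ an indicator as in the definition of $T_n$, or the difference of two such indicators. Since the marginals are uniform,

$$\mathbb E\,v_n(x,y)^2\le x\wedge y,\qquad\mathbb E\{v_n(x',y')-v_n(x,y)\}^2\le|x'-x|+|y'-y| \tag{6.4}$$

for all arguments in $[0,\infty]$, with the convention $|\infty-\infty|=0$.

**Proof of Theorem 4.1.** By (6.2)–(6.4),

$$\mathbb E|\hat l_n-l|\le5/\sqrt k+|\mathbb ET_n-R|\qquad\text{on }[0,1]^2.$$

The last term is at most $1$ and tends to zero pointwise, by (2.1). Fubini's theorem and dominated convergence give $\mathbb E\|\iint g\,\hat l_n-\varphi(\theta_0)\|\to0$. The set $\varphi(\Theta^o)$ is open in $\mathbb R^p$, by invariance of domain, and $\varphi^{-1}$ is continuous on it. Both assertions follow. $\square$

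Conditions (C2) and (C3) will be used only through the bias bound

$$b_n:=\sup_{[0,2]^2}\sqrt k\,|\mathbb ET_n-R|\to0. \tag{6.5}$$

To verify it, let $r=x+y\in(0,4]$ and apply (C2) at $(x/r,y/r)$ with $t=rk/n$. By homogeneity of $R$, this bounds $|\mathbb ET_n(x,y)-R(x,y)|$ by a constant times $r(rk/n)^\alpha$ for large $n$. Hence $b_n=O(k^{1/2+\alpha}n^{-\alpha})$, which tends to zero by (C3).

The following lemma identifies the effect of using ranks at a single point.

**Lemma 6.1.** *Assume (6.5). If $R$ is differentiable at $(x,y)\in(0,1]^2$, then*

$$\Delta_n(x,y):=\sqrt k\{\hat R_n(x,y)-T_n(x,y)\}+R_1(x,y)v_{n,1}(x)+R_2(x,y)v_{n,2}(y)\xrightarrow{\mathbb P}0.$$

**Proof.** Write $x_s:=x+s/\sqrt k$, $y_t:=y+t/\sqrt k$ and $R_j:=R_j(x,y)$. For fixed $s,t\in\mathbb R$,

$$\begin{aligned}
\sqrt k\{T_n(x_s,y_t)-T_n(x,y)\}&=R_1s+R_2t+o_{\mathbb P}(1),\\
\sqrt k\{T_n(x_s,\infty)-T_n(x,\infty)\}&=s+o_{\mathbb P}(1),\\
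\sqrt k\{T_n(\infty,y_t)-T_n(\infty,y)\}&=t+o_{\mathbb P}(1).
\end{aligned} \tag{6.6}$$

Indeed, $(x_s,y_t)\in[0,2]^2$ for large $n$, and each left-hand side then has variance at most $(|s|+|t|)/\sqrt k$, by (6.4). The mean of the first tends to $R_1s+R_2t$, by (6.5) and differentiability. The other two means equal $s$ and $t$. So (6.6) follows from Chebyshev's inequality.

Fix $\varepsilon>0$. The relations (6.6) remain true for random $(s_n,t_n)=O_{\mathbb P}(1)$ with values in the grid $(\varepsilon\mathbb Z)^2$. For if $\rho_n(s,t)$ is one of the three remainders, $\delta>0$ and $K$ is a finite subset of the grid, then

$$\mathbb P\{|\rho_n(s_n,t_n)|>\delta\}\le\mathbb P\{(s_n,t_n)\notin K\}+\sum_{(s,t)\in K}\mathbb P\{|\rho_n(s,t)|>\delta\}.$$

The sum tends to zero, and the first term on the right is uniformly small if $K$ is large.

Now choose $s_n,t_n\in\varepsilon\mathbb Z$ such that

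$$s_n+v_{n,1}(x)\in[\varepsilon,2\varepsilon),\qquad t_n+v_{n,2}(y)\in[\varepsilon,2\varepsilon). \tag{6.7}$$

They are $O_{\mathbb P}(1)$ by (6.4). The second line of (6.6) gives

$$\#I(x_{s_n})=kx+\sqrt k\{v_{n,1}(x)+s_n+o_{\mathbb P}(1)\},$$

which exceeds $kx+\frac12$ with probability tending to one. In that case $\hat I(x)\subset I(x_{s_n})$, by (6.1). Likewise, $\hat J(y)\subset J(y_{t_n})$ with probability tending to one. When both inclusions hold, $\hat R_n(x,y)\le T_n(x_{s_n},y_{t_n})$. The first line of (6.6), together with (2.2), therefore yields

$$\Delta_n(x,y)\le R_1\{s_n+v_{n,1}(x)\}+R_2\{t_n+v_{n,2}(y)\}+o_{\mathbb P}(1)\le4\varepsilon+o_{\mathbb P}(1).$$

If the interval in (6.7) is replaced by $(-2\varepsilon,-\varepsilon]$, then with probability tending to one, $\#I(x_{s_n})<kx-\frac12$ and $\#J(y_{t_n})<ky-\frac12$. Both inclusions are then reversed, and we get $\Delta_n(x,y)\ge-4\varepsilon+o_{\mathbb P}(1)$. Since $\varepsilon$ is arbitrary, the lemma follows. $\square$

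**Proof of Theorem 4.2.** (i) *The remainder.* By (6.3) and (2.2),

$$|\Delta_n(x,y)|\le2|v_{n,1}(x)|+2|v_{n,2}(y)|+1,$$

so $\mathbb E\Delta_n^2\le25$ on $[0,1]^2$, by (6.4). A sequence that is bounded in $L^2$ and tends to zero in probability also tends to zero in $L^1$. Hence Lemma 6.1 shows that $\mathbb E|\Delta_n|\to0$ almost everywhere on $[0,1]^2$, while $\mathbb E|\Delta_n|\le5$ everywhere. From the definitions,

$$\sqrt k(\hat R_n-R)=B_n+\Delta_n+\sqrt k(\mathbb ET_n-R).$$

By (6.2) and Fubini's theorem, the left-hand side of (4.2) is thus at most

$$\iint\|g\|\,\big(\mathbb E|\Delta_n|+b_n+k^{-1/2}\big),$$

which tends to zero by dominated convergence. This proves (4.2).

(ii) *The linear term.* We have $\iint gB_n=k^{-1/2}\sum_{i=1}^n(\psi_{n,i}-\mathbb E\psi_{n,i})$, where

$$\psi_{n,i}:=\iint g(x,y)\big[\mathbf 1\{i\in I(x)\cap J(y)\}-R_1(x,y)\mathbf 1\{i\in I(x)\}-R_2(x,y)\mathbf 1\{i\in J(y)\}\big]\,\mathrm dx\,\mathrm dy.$$

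For each $n$, these vectors are independent and identically distributed, and $\|\psi_{n,i}\|\le3\iint\|g\|$. For any two points of $[0,\infty]^2\setminus\{(\infty,\infty)\}$, (2.1) gives

$$\mathbb E\,v_n(x,y)v_n(x',y')=\mathbb ET_n(x\wedge x',y\wedge y')-\frac kn\,\mathbb ET_n(x,y)\,\mathbb ET_n(x',y')\to R(x\wedge x',y\wedge y').$$

The limit is the covariance function of $W$. Since $B_n$ is formed from $v_n$ with the same coefficients as $B$ is from $W$, we have $\mathbb E\{B_n(z)B_n(z')\}\to\mathbb E\{B(z)B(z')\}$ for all $z,z'\in[0,1]^2$. These covariances are at most $9$ in absolute value, by (6.4) and (2.2). By dominated convergence, the covariance matrix of $\iint gB_n$ tends to the matrix $\Sigma$ in (4.1).

The Lindeberg–Feller theorem ([8], Proposition 2.27) implies that sums of independent, centered random vectors converge in law to $N(0,\Sigma)$ if their covariance matrices tend to $\Sigma$ and the summands are bounded by constants tending to zero. Here the summands are bounded by $6k^{-1/2}\iint\|g\|$. Therefore $\iint gB_n\xrightarrow{d}\tilde B$.

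(iii) *The estimator.* By (i), (ii) and the symmetry of the law of $\tilde B$,

$$\sqrt k\Big\{\iint g\,\hat l_n-\varphi(\theta_0)\Big\}=-\iint gB_n+o_{\mathbb P}(1)\xrightarrow{d}\tilde B.$$

By (C1) and the inverse function theorem, $\varphi^{-1}$ is defined on a neighborhood of $\varphi(\theta_0)$ and has derivative $D_\varphi(\theta_0)^{-1}$ at that point. Thus (3.1) holds with probability tending to one, and a first-order expansion of $\varphi^{-1}$ gives

$$\sqrt k(\hat\theta_n-\theta_0)=-D_\varphi(\theta_0)^{-1}\iint gB_n+o_{\mathbb P}(1)\xrightarrow{d}D_\varphi(\theta_0)^{-1}\tilde B.\qquad\square$$
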